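\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\NN}{\mathbb N}
\newcommand{\cantor}{2^{\NN}}
\newcommand{\baire}{\NN^{\NN}}
\newcommand{\sub}{\subseteq}
\newcommand{\PMs}{\mathbf{PM}_\sigma}
\newcommand{\UM}{\mathbf{UM}}
\newcommand{\nonM}{\mathrm{non}(\mathcal M)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Countably perfectly meager sets]{A short proof of a theorem on countably perfectly meager sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E20, 03E15, 54E52}
\keywords{countably perfectly meager set, universally meager set, $\lambda'$-set}

\begin{abstract}
Pol and Zakrzewski proved that every subset of the Cantor space of size continuum is a continuous one-to-one image of a set which is not countably perfectly meager. We give a short proof, in which the required map just deletes two of four digits from a sequence.

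A variant of the proof works for all sets of size at least $\nonM$. It yields, in ZFC, a universally meager set which is not countably perfectly meager.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $X$ be a perfect Polish space. Following Pol and Zakrzewski \cite{p-z}, we call a set $A\sub X$ {\it countably perfectly meager in $X$} ($A\in\PMs$) if, given any countably many perfect subsets of $X$, one can cover $A$ by a single $F_\sigma$-set in $X$ which is relatively meager in each of them. The set $A$ is {\it universally meager} ($A\in\UM$, see \cite{z}) if all Borel isomorphisms of $X$ onto perfect Polish spaces take it to meager sets.

The inclusion $\PMs\sub\UM$ is due to Bartoszy\'nski \cite{b-2}. Pol and Zakrzewski showed that it is consistently proper by means of the following theorem, the main result of their paper.

\begin{theorem}[{\cite[Theorem 1.1]{p-z}}]\label{main}
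For every $T\sub\cantor$ with $|T|=2^{\aleph_0}$ there are a function from $T$ to $\cantor$, with graph $H\sub T\times\cantor$, and a set $E\sub\cantor$ homeomorphic to $H$, such that $E$ is not countably perfectly meager in $\cantor$. In particular, some continuous bijection maps $E$ onto $T$.
\end{theorem}

The proof in \cite{p-z}, the only earlier one known to us, starts with a dense sequence of disjoint meager Cantor sets and a diagonal construction of $H$. It then passes to the quotient of $\cantor\times\cantor$ by an upper semicontinuous decomposition, and most of the work goes into showing that this quotient is a Cantor space.

Our proof needs neither the quotient nor the topological characterization of the Cantor space. We obtain $E$ directly, by inserting blocks of two new digits between the terms of each $t\in T$. We keep from \cite{p-z} the idea of indexing $F_\sigma$-sets by the points of $T$ and diagonalizing; it is close to a construction of Rec\l aw \cite{re}, cf.\ \cite[Example 4.4]{p-z}. The device of alternately meeting a requirement and recording one bit of a given sequence is also classical, as in Friedberg's jump inversion theorem \cite{fr}.

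The same construction gives more. Let $\nonM$ denote the least size of a non-meager subset of $\cantor$.

\begin{theorem}\label{sharp}
The conclusion of Theorem \ref{main} holds for every $T\sub\cantor$ with $|T|\geq\nonM$.
\end{theorem}

It follows that $\PMs\neq\UM$ is a theorem of ZFC. Weiss and Zakrzewski \cite{w-z} proved this inequality assuming $2^{\aleph_0}\leq\aleph_2$, and asked whether equality is consistent \cite[Problem 1]{w-z}.

\medskip

Section \ref{sec:2} contains the whole proof of Theorem \ref{main} and is independent of the rest of the note. In Section \ref{sec:3} we prove Theorem \ref{sharp} and separate the two classes. In Section \ref{sec:4} we show that the bound $\nonM$ is optimal and comment on $\lambda'$-sets.

\section{A proof of Theorem \ref{main}}\label{sec:2}

We identify $\cantor$, as the second factor in $T\times\cantor$ and as the space containing $E$, with
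$$X=\{0,1,2,3\}^{\NN},$$
by the homeomorphism which writes each digit as two bits. The points of $T$ remain sequences of zeros and ones.

Concatenation is denoted by juxtaposition, and $W$ is the set of finite words in the digits $2,3$. For a finite word $s$ in all four digits, let
$$N_s=\{sy: y\in X\},\qquad P_s=\{sy: y\in\{2,3\}^{\NN}\}.$$
The sets $N_s$ form the usual basis of $X$, and the sets $P_s$ form a countable family of perfect sets.

\begin{proof}[Proof of Theorem \ref{main}]
Since $|T|=2^{\aleph_0}$, we can list as $\{F_t:t\in T\}$ all $F_\sigma$-sets in $X$ which contain none of the sets $P_s$.

Fix $t\in T$ and write $F_t=\bigcup_n C_n$ with $C_n$ closed. We choose words $w_0,w_1,\ldots\in W$ recursively. At step $n$, let $s=w_0\,t(0)\ldots w_{n-1}\,t(n-1)$, the empty word if $n=0$. Some point of $P_s$ lies outside the closed set $C_n$, so there is $w_n\in W$ with $N_{sw_n}\cap C_n=\emptyset$. The resulting point
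\begin{equation}\label{point}
x_t=w_0\,t(0)\,w_1\,t(1)\,w_2\,t(2)\ldots
\end{equation}
belongs to no $C_n$, that is, $x_t\notin F_t$. Put
$$E=\{x_t:t\in T\},\qquad H=\{(t,x_t):t\in T\}.$$

Deleting all digits $2$ and $3$ from $x_t$ leaves $t$, and each term of $t$ is read off in this way from a finite initial segment of $x_t$. So $x_t\mapsto t$ is a continuous bijection of $E$ onto $T$. Hence $x_t\mapsto(t,x_t)$ is a homeomorphism of $E$ onto $H$, its inverse being the projection.

Finally, an $F_\sigma$-set containing $E$ differs from every $F_t$. It therefore contains some $P_s$, and so is not meager in that $P_s$. Thus $E$ is not countably perfectly meager in $X$.
\end{proof}

\section{$\PMs$ versus $\UM$ in ZFC}\label{sec:3}

We keep the notation of Section \ref{sec:2}. At step $n$ above, the choice of $w_n$ depended on $t$ through the bits $t(0),\ldots,t(n-1)$. There are only finitely many possibilities for these bits, and one word can serve them all. This lets us replace the list of $F_\sigma$-sets by a non-meager set. A universally meager set was already paired with a non-meager one, under additional hypotheses, in \cite[proof of Theorem 2.2]{w-z}.

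\begin{proof}[Proof of Theorem \ref{sharp}]
Give $W$ the discrete topology. Then $W^{\NN}$ is homeomorphic to a co-countable subset of $\cantor$, so there is a function $\varphi:T\to W^{\NN}$ with non-meager range. Define $x_t$ by \eqref{point} with $(w_0,w_1,\ldots)=\varphi(t)$, and define $E$ and $H$ as before. Again, $x_t\mapsto(t,x_t)$ is a homeomorphism of $E$ onto $H$.

We claim that if a closed set $C\sub X$ contains no $P_s$, then the set $\{\varphi(t):x_t\in C\}$ is nowhere dense in $W^{\NN}$.

Indeed, fix $w_0,\ldots,w_{n-1}\in W$ and let $s_1,\ldots,s_m$ be all words of the form $w_0\,i_0\ldots w_{n-1}\,i_{n-1}$ with $i_0,\ldots,i_{n-1}\in\{0,1\}$. Since $C$ is closed and contains no $P_s$, we can successively pick $v_1,\ldots,v_m\in W$ so that
$$N_{s_jv_1\ldots v_j}\cap C=\emptyset\quad\hbox{for } j=1,\ldots,m.$$
Let $w_n=v_1\ldots v_m$. If $\varphi(t)$ begins with $(w_0,\ldots,w_n)$, then $x_t$ begins with some $s_jw_n$, and hence $x_t\notin C$. This proves the claim.

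By the claim, if $E$ were covered by an $F_\sigma$-set containing no $P_s$, then $\varphi(T)$ would be meager. So every $F_\sigma$-set covering $E$ contains some $P_s$, and $E\notin\PMs$.
\end{proof}

\begin{cor}\label{zfc}
There is a universally meager subset of $\cantor$ which is not countably perfectly meager in $\cantor$.
\end{cor}

\begin{proof}
By a theorem of Grzegorek \cite{g-1}, \cite{g-2}, there is a universally meager set $T\sub\cantor$ of size $\nonM$. Let $E$ be given by Theorem \ref{sharp}. A subset of $\cantor$ which admits a continuous injection into a universally meager set is itself universally meager (see \cite{z}). Hence $E\in\UM\setminus\PMs$.
\end{proof}

\section{Comments}\label{sec:4}

\subsection{The bound $\nonM$}

The conclusion of Theorem \ref{main} implies $|E|=|T|$. By the next proposition, it therefore fails whenever $|T|<\nonM$.

\begin{proposition}
Every set $A\sub\cantor$ with $|A|<\nonM$ is countably perfectly meager in $\cantor$.
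\end{proposition}

\begin{proof}
We use a theorem of Bartoszy\'nski \cite{b-1}: for any family of fewer than $\nonM$ functions in $\baire$ there is $g\in\baire$ which agrees with each of them at only finitely many places.

Given countably many perfect sets, let $Q_0,Q_1,\ldots$ list their non-empty relatively clopen subsets, each infinitely often. For each $k$, the set $Q_k$ is infinite, so there are pairwise disjoint open sets $U_{k,j}$, $j\in\NN$, all meeting $Q_k$. For $x\in A$, let $f_x(k)=j$ if $x\in U_{k,j}$, and $f_x(k)=0$ if there is no such $j$. Take $g$ as above for the family $\{f_x:x\in A\}$. Then the closed sets
$$C_m=\cantor\setminus\bigcup_{k\geq m}U_{k,g(k)},\qquad m\in\NN,$$
cover $A$. No $C_m$ contains any $Q_k$, so each $C_m$ is relatively nowhere dense in each of the given perfect sets.
\end{proof}

\subsection{$\lambda'$-sets}

A subset $A$ of a Polish space is a {\it $\lambda'$-set} in that space if each countable subset $D$ of the space is a relative $G_\delta$ in $A\cup D$. Such sets are countably perfectly meager \cite[Proposition 2.10]{p-z}. In \cite[Theorem 3.1(3)]{p-z} it is shown that, consistently, their homeomorphic copies need not be. That argument refers to the original construction, so we note that the statement of Theorem \ref{main} is enough.

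Indeed, let $T$ be a $\lambda'$-set in $\cantor$ and let $H$ be the graph of any function from $T$ to $\cantor$. Given a countable set $D\sub\cantor\times\cantor$, let $D'$ be its projection to the first axis, and pick a $G_\delta$-set $G$ with $G\cap(T\cup D')=D'$. The trace of $G\times\cantor$ on $H\cup D$ is countable and contains $D$. Removing countably many points from it, we see that $D$ is a relative $G_\delta$ in $H\cup D$.

Thus $H$ is a $\lambda'$-set in the Cantor space $\cantor\times\cantor$. If $|T|=2^{\aleph_0}$, or just $|T|\geq\nonM$, then $H$ can be chosen to have a homeomorphic copy in $\cantor$ which is not countably perfectly meager.

\end{document}
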